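\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A rigid analytic Kunz theorem]
{Radical ideals in perfectoid rings and a rigid analytic Kunz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a perfectoid ring and let $J$ be the radical of an ideal
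with $n$ generators. We prove that $J$ is generated by the $p$-power
roots of $2n$ elements, and that $B/J$ has flat dimension at most $2n$.
It follows that a Noetherian local ring $(R,\m,k)$ is regular as soon as
$\Tor_i^R(k,A)=0$ for one $i>0$ and one $R$-algebra $A\ne\m A$ which is
a localization of a perfectoid ring. In particular, an affinoid algebra
over a $p$-adic field is smooth if and only if it has a faithfully flat
perfectoid cover. Earlier results of this kind required that $p\in J$,
or that $k$ have characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
All rings in this paper are commutative, $p$ is a fixed prime, and $q$
ranges over the powers of $p$. \emph{Perfectoid ring} is meant in the
integral sense of \cite[Definition 3.5]{BMS}. Such a ring is
$p$-adically complete, and those of characteristic $p$ are the perfect
rings. A \emph{perfectoid Tate ring} $A$ is obtained from the perfectoid
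ring $A^\circ$ of its power-bounded elements by inverting one element
\cite[Lemma 3.20]{BMS}. We write $\fd$ for flat dimension.

By Kunz's theorem \cite{Ku}, a Noetherian ring of characteristic $p$ is
regular exactly when its Frobenius map is flat. Bhatt, Iyengar and Ma
\cite[Theorem 4.7]{BIM} found the $p$-adic counterpart: a Noetherian
ring with $p$ in its Jacobson radical is regular exactly when it has a
faithfully flat map to a perfectoid ring. For a local ring $(R,\m,k)$,
much less than flatness is needed. Aberbach and Li \cite{AL} showed that
an excellent local domain of characteristic $p$ is regular once a single
module $\Tor_i^R(k,A)$ with $i>0$ vanishes, where $A$ is its perfect
closure or its absolute integral closure. For an arbitrary perfectoid
$R$-algebra $A\neq\m A$, this was proved for $i\ge\dim R$ in
\cite[Corollary 4.8]{BIM}, and the restriction on $i$ has recently been
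removed by Hayashi \cite{Ha}.

All of these results concern residue characteristic $p$. They leave open
the rigid analytic form of Kunz's theorem: \emph{must an affinoid algebra
over a $p$-adic field be smooth if it has a faithfully flat map to a
perfectoid Tate ring?} The method of \cite{BIM} rests on a theorem of
Aberbach and Hochster \cite[Theorem 3.1]{AH}, according to which the
radical of a finitely generated ideal in a perfect ring has finite flat
dimension. Since $B/\sqrt{pB}$ is perfect when $B$ is perfectoid, that
theorem carries over to the ideals of $B$ which contain $p$
\cite[Lemma 3.7]{BIM}. These ideals disappear when $p$ is inverted. For a
general ideal $I$, Bhatt and Scholze \cite[Theorem 7.4]{BS} showed that
there is a universal perfectoid quotient of $B$ killing $I$ (see also
\cite{D}). Its construction involves a completion, and it does not
describe the algebraic radical of $I$.

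Our main result, Theorem~\ref{main}, says that every finitely generated
ideal of a perfectoid ring has the same radical as an ideal generated by
finitely many elements with compatible $p$-power roots, and that this
radical has finite flat dimension. Scholze's approximation lemma replaces
an element $f$ by one with $p$-power roots, but only away from a
neighborhood of the zeros of $f$. We correct these approximations so that
they vanish where $f$ does, at nearly the same rate, and then assemble
them into two convergent series. Lemma~\ref{koszul} turns the resulting
inequalities between valuations into algebraic statements. The theorem
yields a regularity criterion with no condition on the residue field, and
an affirmative answer to the question above:

\vspace{2.5mm}

\noindent\textbf{Corollary~\ref{onetor}.} Let $(R,\m,k)$ be a Noetherian
local ring and let $A$ be an $R$-algebra which is a localization of a
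perfectoid ring, with $\m A\ne A$. If $\Tor_i^R(k,A)=0$ for one $i>0$,
then $R$ is regular.

\vspace{2.5mm}

\noindent\textbf{Corollary~\ref{rigid}.} An affinoid algebra over a
complete nonarchimedean extension of $\Q_p$ is smooth if and only if it
has a faithfully flat map to a perfectoid Tate ring.

\vspace{2.5mm}

We also show that perfectoid algebras detect finite flat dimension of
arbitrary modules over finite-dimensional Noetherian rings. In
\cite[Corollary 4.4]{BIM} this is proved when the module is finitely
generated or the ring has characteristic $p$.

\section{Koszul homology and approximation in the tilt}\label{background}
We begin with the facts about perfectoid rings that we need; see
\cite[\S3]{BIM} and \cite[\S2.1]{CS}. In this section $B$ is a perfectoid
ring and $S=B^\flat$ is its tilt. The ring $B$ is reduced and $S$ is
perfect. There is a surjection $\theta\colon W(S)\to B$ whose kernel is
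generated by an element $p-[t]u$, where $u$ is a unit of $W(S)$, $t\in S$,
and $S$ is $t$-adically complete. For $a\in S$ put
$a^\sharp=\theta([a])$. The elements $(a^{1/q})^\sharp$ form a compatible
system of $p$-power roots of $a^\sharp$.

\begin{defn}
A \emph{point} of $B$ is a homomorphism $B\to V$, where $V$ is a
$p$-adically complete valuation ring of rank at most one with
algebraically closed fraction field. We denote a point by the induced
valuation $v\colon B\to[0,\infty]$. For a sequence $\x=x_1,\dots,x_n$ in
$B$ we put $v(\x)=\min_i v(x_i)$.
\end{defn}

The ring $V$ may have characteristic $p$, so $0<v(p)\le\infty$. Tilting
$B\to V$ shows that $v(a):=v(a^\sharp)$ is a valuation on $S$, and we have
$v(t)=v(p)$. We use descent for the $p$-complete arc topology in the
following form.

\begin{prop}[{\cite[Proposition 8.10]{BS}, \cite[2.1.11, 2.2.3]{CS}}]
\label{arc}
There is a set of points $B\to V_\lambda$ with the following property.
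Let $C=\prod_\lambda V_\lambda$, and let $C^j$ be the $p$-adic completion
of the tensor product of $j+1$ copies of $C$ over $B$. Then each $C^j$ is
perfectoid, and the \v Cech complex
\[
0\to B\to C^0\to C^1\to C^2\to\cdots
\]
is exact.
\end{prop}

Write $\x^r$ for the sequence $x_1^r,\dots,x_n^r$, and $K(\x;B)$ and
$H_a(\x;B)$ for the Koszul complex and its homology. For $r\ge s$, the
\emph{transition map} $K(\x^r;B)\to K(\x^s;B)$ is the map of exterior
algebras with $e_i\mapsto x_i^{r-s}e_i$. The first part of the next lemma
is a uniform form of weak proregularity. For earlier results on weak
proregularity in perfect and perfectoid rings, see \cite[\S16.4]{GR},
\cite[\S4]{BIM} and \cite{Ha}.

\begin{lemma}\label{koszul}
Let $\x=x_1,\dots,x_n$ be any sequence in $B$, and let $N=2^n$.
\begin{enumerate}
\item The transition map $H_a(\x^N;B)\to H_a(\x;B)$ is zero for $a>0$.
\item If $h\in B$ and $v(h)\ge Nv(\x)$ for all points $v$, then
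$h\in(\x)B$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $D$ be a reduced $B$-algebra in which $(\x)D=yD$ is principal.
We claim that $H_b(\x^2;D)\to H_b(\x;D)$ is zero for $b>0$. In degree $b$
the transition map has entries in $yD$, so the image of a cycle has the
form $yz$. The differential also has entries in $yD$, so $\partial z=yw$
for some $w$. Then $y^2w=\partial(yz)=0$, and $yw=0$ because $D$ is
reduced. Thus $z$ is a cycle. Since $y$ kills Koszul homology, $yz$ is a
boundary.

Finitely generated ideals in a product of valuation rings are principal.
Each $C^j$ is a reduced $C$-algebra, so the claim applies to $D=C^j$ and
to every finite sequence in $B$.

By Proposition~\ref{arc}, the total complex of
$K(\x;B)\otimes_BC^\bullet$ has homology $H_\bullet(\x;B)$. Filtering by
the \v Cech degree gives filtrations
\[
H_a(\x;B)=F^0\supseteq F^1\supseteq\dots\supseteq F^{n-a+1}=0,
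\]
in which $F^j/F^{j+1}$ is a subquotient of $H_{a+j}(\x;C^j)$, compatibly
with transition maps. By the claim, if $a+j>0$ then $F^jH_a(\x^2;B)$ maps
into $F^{j+1}H_a(\x;B)$. Applying this to the $n$ sequences
$\x^{N/2},\dots,\x^2,\x$, we find that
\begin{equation}\label{shift}
F^jH_a(\x^N;B)\ \text{ maps into }\ F^{j+n}H_a(\x;B)=0
\qquad\text{if } a+j>0.
\end{equation}
The case $j=0$ is (1).

In (2), we have $h\in(\x^N)V_\lambda$ for all $\lambda$, so
$h\in(\x^N)C$. Thus the class of $h$ lies in the kernel of
$B/(\x^N)\to C/(\x^N)$, which is $F^1H_0(\x^N;B)$. By \eqref{shift}, its
image in $B/(\x)$ is zero.
\end{proof}

Let $\overline I$ denote the integral closure of an ideal $I\subseteq S$.
An element lies in $\overline I$ if and only if its image lies in $IV$ for
every homomorphism from $S$ to a valuation ring $V$ of any rank
\cite[Propositions 1.1.5 and 6.8.2]{SH}. Replacing $V$ by its perfection,
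we may restrict to perfect $V$.

The following is a version of Scholze's approximation lemma
\cite[Corollary 6.7]{S1}, proved by the Witt vector argument of Kedlaya
and Liu \cite[\S3.3]{KL}; compare \cite[Lemma 2.3.1]{CS}. We give the
proof because we also need assertion (2).

\begin{lemma}\label{approx}
For each $f\in B$ there are $a_1,a_2,\ldots\in S$ such that
\begin{enumerate}
\item $\min\{v(f),mv(p)\}=\min\{v(a_m),mv(p)\}$ for all points $v$;
\item $a_m\in\overline{(a_{m'},t^m)}$ whenever $m'\ge m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a finitely generated ideal $I\subseteq S$, let $W_I$ be the set of all
$\sum_{i\ge0}[c_i]p^i\in W(S)$ with every $c_i$ in $\overline I$. If
$S\to V$ is a map to a perfect valuation ring and $IV=cV$, then all the
$c_i$ map into $IV$ exactly when $\sum[c_i]p^i$ maps into the ideal
$[c]W(V)$. Hence $W_I$ is an ideal. It depends only on $\overline I$.

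For $m\ge0$ we construct $z_m\in W(S)$, with image $a_m$ in $S$, such that
\[
\theta(z_m)=f\qquad\text{and}\qquad z_m\in W_{(a_m,t^m)}.
\]
Any lift of $f$ will serve as $z_0$. Given $z_m$, write $z_m=[a_m]+py_m$
with $y_m\in W_{(a_m,t^m)}$, and put $z_{m+1}=[a_m]+[t]uy_m$. Then
$\theta(z_{m+1})=f$. Since $[t]uy_m\in W_{(ta_m,t^{m+1})}$, we have
\[
z_{m+1}\in W_{(a_m,t^{m+1})}\qquad\text{and}\qquad
a_{m+1}-a_m\in\overline{(ta_m,t^{m+1})}.
\]
It follows that every valuation $w\ge0$ on $S$, of any rank, satisfies
\begin{equation}\label{same}
\min\{w(a_m),(m+1)w(t)\}=\min\{w(a_{m+1}),(m+1)w(t)\}.
\end{equation}
Indeed, if $w(a_m)<(m+1)w(t)$, then $w(t)>0$ and
$w(a_{m+1}-a_m)>w(a_m)$. Otherwise both $w(a_m)$ and $w(a_{m+1})$ are at
least $(m+1)w(t)$. By \eqref{same}, the ideals $(a_m,t^{m+1})$ and
$(a_{m+1},t^{m+1})$ have the same integral closure, which completes the
construction. Repeated use of \eqref{same} gives (2).

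Finally, applying $\theta$ to the expansion of $z_m$ gives
\[
v(f-a_m^\sharp)\ge v(p)+\min\{v(a_m),mv(p)\}
\]
for every point $v$ and every $m\ge1$. As $v(p)>0$, this implies (1).
\end{proof}

The element $a_m$ need not vanish at the points where $f$ does. This can
be repaired with an arbitrarily small loss in the exponent.

\begin{prop}\label{holder}
Let $f\in B$, let $\alpha>\beta\ge1$ be elements of $\Z[1/p]$, and let $L$
be a positive integer. There is an $h\in S$ such that, for all points $v$,
\begin{enumerate}
\item $v(h)\ge\beta v(f)$;
\item $v(h)=\alpha v(f)$ if $\alpha v(f)<Lv(p)$.
\end{enumerate}
\end{prop}
\begin{proof}
We first note that if $a\in\overline{(b,c)}$ in $S$, and $\rho,\sigma,
\gamma$ are positive elements of $\Z[1/p]$ with $\rho>\sigma+\gamma$, then
\begin{equation}\label{skoda}
a^\rho\in(b^\sigma,c^\gamma).
\end{equation}
The argument is that of the Frobenius proof of the Brian\c con--Skoda
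theorem \cite{HH}. An equation of integral dependence gives an $r$ such
that $a^{l+r}\in(b,c)^l$ for all $l\ge0$. For large $q$, the numbers
$q\rho$, $q\sigma$, $q\gamma$ are integers and
$q\rho\ge q\sigma+q\gamma+r$. So
\[
a^{q\rho}\in(b,c)^{q\sigma+q\gamma}\subseteq(b^{q\sigma},c^{q\gamma}),
\]
and \eqref{skoda} follows on taking $q$-th roots.

In $\Z[1/p]$, choose numbers $\alpha=\rho_0>\rho_1>\cdots$, all greater
than $\beta$, and numbers $\gamma_j$ with $0<\gamma_j<\rho_j-\rho_{j+1}$.
Choose integers $m_0<m_1<\cdots$ such that $m_j$ and $m_j\gamma_j$ are
both at least $L+j$. Let the $a_m$ be as in Lemma~\ref{approx}. By part
(2) of that lemma and \eqref{skoda}, there are $u_j\in S$ with
\[
a_{m_j}^{\rho_j}\equiv u_j\,a_{m_{j+1}}^{\rho_{j+1}}\pmod{t^{L+j}}.
\]
Put $h_j=u_0\cdots u_{j-1}a_{m_j}^{\rho_j}$. Then $h_{j+1}\equiv h_j$
modulo $t^{L+j}$. Since $S$ is complete, there is an $h\in S$ with
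$h\equiv h_j$ modulo $t^{L+j}$ for all $j\ge0$.

Let $v$ be a point. Lemma~\ref{approx}(1) gives
$v(h_j)\ge\beta\min\{v(f),m_jv(p)\}$, so
\[
v(h)\ge\min\{\beta v(f),(L+j)v(p)\}.
\]
Letting $j\to\infty$ proves (1). If $\alpha v(f)<Lv(p)$, then
$v(f)<m_0v(p)$, and hence $v(a_{m_0})=v(f)$. Therefore
$v(h_0)=\alpha v(f)<Lv(p)\le v(h-h_0)$, which proves (2).
\end{proof}

\section{The main theorem}\label{maintheorem}
\begin{thm}\label{main}
Let $B$ be a perfectoid ring, let $f_1,\dots,f_n\in B$, and let
$J=\sqrt{(f_1,\dots,f_n)}$. There are elements $g_1,\dots,g_{2n}\in B$,
each with a compatible system of $p$-power roots, such that
\[
J=\bigcup_q\,\bigl(g_1^{1/q},\dots,g_{2n}^{1/q}\bigr).
\]
Moreover, $\fd_B(B/J)\le 2n$.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{background}. The main step is to show
that for each $f\in B$ there are $c,c'\in S$ with
\begin{equation}\label{loj}
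v(f)\le\min\{v(c),v(c')\}\le 3v(f)\qquad\text{for all points }v.
\end{equation}

Put $\alpha_l=1+p^{-l}$ for $l\ge0$. Define strictly increasing sequences
of integers by $b_0=s_0=0$ and
\[
b_l=b_{l-1}+2s_{l-1}+1,\qquad s_l=p^lb_l+1\qquad(l\ge1).
\]
Let $h_l$ be given by Proposition~\ref{holder} with $\alpha=\alpha_l$,
$\beta=\alpha_{l+1}$ and $L=2s_{l+1}+1$. Set
\[
y_l=t^{b_l}h_l,\qquad c=\sum_{l\text{ even}}y_l,\qquad
c'=\sum_{l\text{ odd}}y_l .
\]
Both series converge $t$-adically. We have $v(y_l)\ge v(f)$ for all $l$,
and $v(t)>0$, so the first inequality in \eqref{loj} holds.

For the second we may assume that $s=v(f)$ is finite. If $v(p)=\infty$,
then $v(c)=v(h_0)=2s$. Otherwise, rescale $v$ so that $v(p)=1$, and choose
$l$ with $s_l\le s<s_{l+1}$. Since $\alpha_l\le2$ and $b_l\le s_l$,
Proposition~\ref{holder}(2) gives
\[
v(y_l)=b_l+\alpha_ls\le3s.
\]
If $j\ge l+2$, then
\[
v(y_j)\ge b_{l+2}>b_l+2s_{l+1}>v(y_l).
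\]
If $j\le l-2$, then Proposition~\ref{holder}(1) and the inequality
$\alpha_{l-1}-\alpha_l\ge p^{-l}$ give
\[
v(y_j)\ge\alpha_{j+1}s\ge\alpha_{l-1}s\ge\alpha_ls+p^{-l}s_l>v(y_l).
\]
So $y_l$ is the only term of least value in the series that contains it,
and the sum of that series has value $v(y_l)\le3s$. This proves
\eqref{loj}.

By \eqref{loj} and Lemma~\ref{koszul}(2), the squares of $c^\sharp$ and
$(c')^\sharp$ lie in $fB$, and $f^{12}\in(c^\sharp,(c')^\sharp)$. Doing
this for each $f_i$, we obtain a sequence $\g=g_1,\dots,g_{2n}$ of elements
with compatible $p$-power roots such that $J=\sqrt{(\g)}$. Clearly
$(\g^{1/q})\subseteq J$ for all $q$. Conversely, suppose that
$h^r\in(\g)$, and take $q\ge4^nr$. Then
\[
v(h)\ge v(\g)/r\ge4^nv(\g^{1/q})
\]
for all points $v$, and $h\in(\g^{1/q})$ by Lemma~\ref{koszul}(2). This
proves the first assertion.

For $q'\ge q$, the sequence $\g^{1/q}$ is the $(q'/q)$-th power of
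$\g^{1/q'}$. The transition maps therefore make the complexes
$K(\g^{1/q};B)$ into a direct system. Its limit is a complex of flat
modules in degrees $0,\dots,2n$, with zeroth homology $B/J$. By
Lemma~\ref{koszul}(1), the maps of the system are zero on homology in
positive degrees once $q'/q\ge4^n$. Hence the limit is a flat resolution
of $B/J$.
\end{proof}

\begin{rmk}
If $p^r\in(f_1,\dots,f_n)$, then $n$ elements suffice. Take
$g_i=a_{r+1}^\sharp$, with $a_{r+1}$ attached to $f_i$ by
Lemma~\ref{approx}. Then $v(\g)=\min_iv(f_i)$ at every point, and the last
two paragraphs of the proof give $\fd_B(B/J)\le n$. This supplies the
improvement by one asked about in \cite[Remark 4.2]{BIM}. We do not
address whether the bound $2n$ can be lowered for other ideals.
\end{rmk}

With Theorem~\ref{main} in hand, the change of rings argument of
\cite[Theorem 2.1]{BIM} applies in every residue characteristic.

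\begin{cor}\label{test}
Let $(R,\m,k)$ be a Noetherian local ring of dimension $d$ and let $A$ be
an $R$-algebra which is a localization of a perfectoid ring, with
$\m A\ne A$. Let $M$ be any $R$-module and $s\ge0$. If $\Tor_j^R(M,A)=0$
for $s\le j\le s+2d$, then $\Tor_{s+2d}^R(M,k)=0$.
\end{cor}
\begin{proof}
Say $A$ is a localization of the perfectoid ring $B$. The ideal
$J=\sqrt{\m A}$ is the radical of the ideal generated by a system of
parameters of $R$. Up to units of $A$, these $d$ elements come from $B$.
Radicals commute with localization, so Theorem~\ref{main} gives
$\fd_A(A/J)\le2d$. The spectral sequence
\[
\Tor_a^A\bigl(\Tor_b^R(M,A),A/J\bigr)\Longrightarrow\Tor_{a+b}^R(M,A/J)
\]
now shows that $\Tor_{s+2d}^R(M,A/J)=0$. As an $R$-module, $A/J$ is a
nonzero direct sum of copies of $k$.
\end{proof}

For $M=k$ a single vanishing is enough. As in \cite{AL}, we first pass
from $k$ to all modules of finite length. We then reach the higher Tor
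modules through weak proregularity, following \cite[\S4]{BIM} and
\cite{Ha}.

\begin{cor}\label{onetor}
Let $(R,\m,k)$ be a Noetherian local ring and let $A$ be an $R$-algebra
which is a localization of a perfectoid ring, with $\m A\ne A$. If
$\Tor_i^R(k,A)=0$ for one $i>0$, then $R$ is regular.
\end{cor}
\begin{proof}
Let $\x$ be a system of parameters of $R$. Call an inverse system
\emph{pro-zero} if each of its terms receives the zero map from some later
term. This property passes to subsystems, quotients and extensions.

Let $b>0$. The system $\{H_b(\x^r;R)\}_r$ is pro-zero because $R$ is
Noetherian \cite[\S2]{Sch}. So is $\{H_b(\x^r;A)\}_r$. Indeed, multiplying
the $x_j$ by units of $A$ does not change this system up to isomorphism,
so we may assume that they come from the perfectoid ring, and then
Lemma~\ref{koszul}(1) applies to each sequence $\x^r$. In the spectral
sequences
\[
\Tor_a^R\bigl(H_b(\x^r;R),A\bigr)\Longrightarrow H_{a+b}(\x^r;A),
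\]
the rows with $b>0$ are thus pro-zero, as is the abutment in positive
degrees. Therefore $\{\Tor_a^R(R/(\x^r),A)\}_r$ is pro-zero for all $a>0$.

By induction on length, $\Tor_i^R(M,A)=0$ for every $R$-module $M$ of
finite length. Taking $M=\m/(\x^r)$, we see that
\[
\Tor_{i+1}^R(R/(\x^r),A)\longrightarrow\Tor_{i+1}^R(k,A)
\]
is surjective for all $r$. This map factors through
$\Tor_{i+1}^R(R/(\x),A)$, so it is zero for large $r$. Hence
$\Tor_{i+1}^R(k,A)=0$, and by induction $\Tor_j^R(k,A)=0$ for all
$j\ge i$. Corollary~\ref{test} now gives $\Tor_{i+2d}^R(k,k)=0$, where
$d=\dim R$. So $k$ has finite projective dimension and $R$ is regular.
\end{proof}

We can now prove Kunz's theorem for rigid analytic spaces. The new
implication is (3)$\Rightarrow$(1); the cover in (2) is the usual toric
one.

\begin{cor}\label{rigid}
Let $K$ be a complete nonarchimedean extension of $\Q_p$ and let $R$ be an
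affinoid $K$-algebra. The following are equivalent.
\begin{enumerate}
\item $R$ is smooth over $K$.
\item There is a faithfully flat map from $R$ to a perfectoid Tate ring.
\item For each maximal ideal $\m$ of $R$ there are an integer $i>0$ and a
map $R\to A$ to a perfectoid Tate ring such that $\m A\ne A$ and
$\Tor_i^R(R/\m,A)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (2) implies (3). Assume (3). The ring $A\otimes_RR_\m$ is a
localization of $A^\circ$, and its reduction modulo $\m$ is $A/\m A\ne0$.
So $R_\m$ is regular by Corollary~\ref{onetor}. Since $K$ has
characteristic zero, this proves (1).

Assume (1), and let $F$ be the completed algebraic closure of $K$. The map
$R\to R\widehat\otimes_KF$ is faithfully flat \cite[Lemma 1.1.5]{Co}, so we
may suppose that $K=F$. By \cite[Corollary 1.6.10 and Lemma 2.2.8]{Hu}, the
space attached to $R$ has a finite cover by open affinoids, each of which
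maps to a torus by a composite of rational embeddings and finite \'etale
maps. The product of their rings is faithfully flat over $R$. It is thus
enough to treat the case in which $R$ itself has such a chart
$F\langle T_1^{\pm1},\dots,T_n^{\pm1}\rangle\to R$. In that case
\[
A=R\,\widehat\otimes_{F\langle T_1^{\pm1},\dots,T_n^{\pm1}\rangle}\,
F\langle T_1^{\pm1/p^\infty},\dots,T_n^{\pm1/p^\infty}\rangle
\]
is a perfectoid Tate ring \cite[Example 4.4 and Lemma 4.5]{S2}. It is the
completed direct sum of the modules $RT^e$ for $e\in(\Z[1/p]\cap[0,1))^n$.
As an $R$-module it is therefore isomorphic to $R$ or to the Tate algebra
$R\langle X\rangle$, and both are faithfully flat.
\end{proof}

\begin{rmk}
The proof of (3)$\Rightarrow$(1) uses no topology on $R$. It shows that
every Noetherian ring with a faithfully flat map to a perfectoid Tate ring
is regular. This applies to all Noetherian Banach $\Q_p$-algebras, and to
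$R_0[1/p]$ for any Noetherian ring $R_0$. We claim the converse only for
affinoid algebras.
\end{rmk}

The flat dimension of a module which is not finitely generated must be
tested at all primes, including those that do not contain $p$.
Corollary~\ref{test} makes this possible, and removes the restriction on
the characteristic in \cite[Corollary 4.4]{BIM}.

\begin{cor}\label{flatdim}
Let $R$ be a Noetherian ring of finite dimension $d$, and let $B$ be a
perfectoid $R$-algebra such that $\Spec B\to\Spec R$ is surjective. If $M$
is any $R$-module and $\Tor_j^R(M,B)=0$ for all $j>s$, where $s\ge0$, then
$\fd_RM\le s+2d$.
\end{cor}
\begin{proof}
For each prime $\p$ of $R$ we have $\p B_\p\ne B_\p$. Applying
Corollary~\ref{test} to $R_\p\to B_\p$ gives
$\Tor_j^{R_\p}(M_\p,k(\p))=0$ for all $j>s+2d$. Over a Noetherian ring,
$\fd_RM$ is the supremum of the $j$ for which one of these modules is
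nonzero \cite[Proposition 5.3.F]{AF}.
\end{proof}

\end{document}
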